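\documentclass{amsart}

\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\n}{\underline{n}}

\DeclareMathOperator{\ad}{ad}
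\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title{Noether's problem for simple group schemes of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic $p$, every simple Lie algebra gives rise to a finite connected simple group scheme. We solve Noether's problem for the group schemes attached to all generalized Witt algebras $W(m;\n)$: the field of invariants of the regular representation is purely transcendental. Even retract rationality was previously known only in special cases, by work of Otabe. For $p>3$ we prove the same for all graded special algebras, and for the graded Hamiltonian and contact algebras with weakly decreasing heights. For $p>5$ this includes every nonclassical simple restricted Lie algebra. We also show that the fields of invariants of every finite connected simple group scheme are separably unirational, in all positive characteristics.
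\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove that Noether's problem has a positive answer for several infinite families of finite connected simple group schemes, among them those attached to the generalized Witt algebras. We also show that the obstruction behind the recent counterexamples for connected finite group schemes vanishes for all simple ones.

Let $k$ be an algebraically closed field and $G$ a finite group scheme over $k$. Noether's problem asks whether the field of invariants $k(R)^G$ of the regular representation $R$ is \emph{rational}, that is, purely transcendental over $k$. One may also ask whether it is stably rational, retract rational, or separably unirational. These successively weaker properties do not change when $R$ is replaced by any other generically free representation. Saltman showed that the answer can be negative for finite groups \cite{Sal84}. Finite simple groups have been a test case since then, and Kunyavski\u{\i} proved that the Brauer group obstruction used by Saltman vanishes for them \cite{Kun10}.

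In characteristic $p>0$ there are also connected finite group schemes. Otabe singled out the problem for these and proved retract rationality for several families. They include the simple group schemes attached to the generalized Witt algebras in special cases \cite{Ota}. Very recently, Erol and Valloni constructed for $p\geq5$ a central extension of $\alpha_p^3$ by $\mu_p^3$ whose fields of invariants are not even separably unirational \cite[Theorem 1.3]{EV26}. So a positive answer for connected $G$ has to use the structure of $G$.

We consider the simple case. From now on $k$ has characteristic $p>0$. A finite connected simple group scheme is killed by Frobenius, so it is the group scheme $\Gamma(\g)$ attached to a restricted Lie algebra $\g$. Apart from $\alpha_p$ and $\mu_p$, the simple ones are those for which $\g$ is the minimal $p$-envelope of a simple Lie algebra \cite{Viv10}. For $p>3$, a simple Lie algebra is classical, of Cartan type, or of Melikian type \cite{PS06}. The algebras of Cartan type are the following graded algebras and their filtered deformations.

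\begin{definition}\label{def:cartan}
Let $\n=(n_1,\dots,n_m)$ be a tuple of positive integers. Let $\OO=\OO(m;\n)$ be the algebra spanned by the divided power monomials $x^{(a)}=x_1^{(a_1)}\cdots x_m^{(a_m)}$ with $0\leq a_j<p^{n_j}$, and let $\partial_j$ be the derivation which lowers $a_j$ by one. The \emph{generalized Witt algebra} is
\[ W(m;\n)=\OO\partial_1\oplus\dots\oplus\OO\partial_m\subseteq\Der\OO . \]
Consider the differential forms
\begin{align*}
\omega_S&=dx_1\wedge\dots\wedge dx_m && (m\geq3),\\
\omega_H&=\textstyle\sum_{i=1}^r dx_{2i-1}\wedge dx_{2i} && (m=2r\geq2),\\
\omega_K&=\textstyle dx_m+\sum_{i=1}^r(x_{2i-1}\,dx_{2i}-x_{2i}\,dx_{2i-1}) && (m=2r+1\geq3).
\end{align*}
The \emph{special}, \emph{Hamiltonian} and \emph{contact} algebras $S(m;\n)$, $H(m;\n)$ and $K(m;\n)$ consist of those $D\in W(m;\n)$ with $D\omega_S=0$, $D\omega_H=0$ and $D\omega_K\in\OO\omega_K$, respectively.
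\end{definition}

For a Lie subalgebra $L\subseteq\Der\OO$, let $L_p$ be the restricted subalgebra of $\Der\OO$ that it generates. If $p>3$, then $W(m;\n)$ and the derived algebras $S(m;\n)^{(1)}$, $H(m;\n)^{(2)}$, $K(m;\n)^{(1)}$ are simple, and for each of them $L_p$ is the minimal $p$-envelope \cite[\S\S4.2, 7.2]{Str04}. Thus $\Gamma(L_p)$ is a simple group scheme.

\begin{theoremalpha}\label{thm:A}
Suppose that $n_1\geq\dots\geq n_m$. Let $L=W(m;\n)$, or let $p>3$ and let $L$ be one of $S(m;\n)^{(1)}$, $H(m;\n)^{(2)}$, $K(m;\n)^{(1)}$. Put $G=\Gamma(L_p)$. Then the field of invariants of the regular representation of $G$ is rational. The field of invariants of any generically free representation of $G$ is stably rational.
\end{theoremalpha}

\begin{remark}\label{rem:scope}
In types $W$ and $S$, and in type $H$ with $m=2$, the ordering of the heights $n_j$ can be achieved by permuting the variables, so Theorem \ref{thm:A} holds for every $\n$. In the other cases it is a real condition, which holds for example when all heights are equal. For $p>5$, a simple Lie algebra which admits a $p$-map is either classical or one of the four algebras in the theorem with $\n=(1,\dots,1)$ \cite{BW88,PS06}. So Noether's problem has a positive answer for all nonclassical simple restricted Lie algebras when $p>5$.
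\end{remark}

We do not decide rationality for the remaining simple Lie algebras: the Hamiltonian and contact algebras with other arrangements of heights, the nongraded algebras of Cartan type, the Melikian and classical algebras, and the further examples in characteristics $2$ and $3$. The following weaker statement covers all of them, and its proof uses no classification.

\begin{theoremalpha}\label{thm:B}
Let $G$ be a finite group scheme of height one which has no quotient isomorphic to $\alpha_p$. Then the field of invariants of any generically free representation of $G$ is separably unirational. In particular, the conclusion holds for every finite connected simple group scheme.
\end{theoremalpha}

\begin{remark}
The group scheme of Erol and Valloni has height one, because its Frobenius factors through a homomorphism $\alpha_p^3\to\mu_p^3$. So the hypothesis on quotients in Theorem \ref{thm:B} cannot be dropped.
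\end{remark}

Here is an outline of the proofs. Put $N=n_1+\dots+n_m$ and $V=\OO^{\oplus N}$. The main point is that the stable birational type of $V/\Gamma(W(m;\n)_p)$ depends only on $N$. To see this, we adjoin $m$ generic closed one-forms. Their coefficients are the structure constants of a generic Frobenius module of rank $N$. The fixed vectors of this module exponentiate to a basis of $\OO$ on which the Lie algebra acts diagonally. This identifies the field of invariants, up to indeterminates, with a field of invariants of $\mu_p^N\rtimes\GL_N(\Fp)$ (Theorem \ref{thm:comparison}). We can therefore replace $\n$ by $(1,\dots,1)$, where the field of invariants is simply $k(V)^p$.

Presenting a module by structure equations with freely varying coefficients is a device from Cartier theory \cite[Chapter IV]{Zin84}, carried over to truncated modules in \cite[\S4.3]{KM24}. That generalized Witt algebras can be described by derivations of group algebras goes back to Kaplansky, Ree and Wilson; see \cite{Ree56,Wil71}. For $\n=(1,\dots,1)$, the role of $\GL_N(\Fp)$ as a Weyl group was found by Premet \cite{Pre91}.

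Each of the other algebras in Theorem \ref{thm:A} is, up to codimension one, the stabilizer of a point in a rational variety of geometric structures. We show that a connected solvable group has an open orbit through this point, with smooth connected stabilizer. This is where the ordering of the heights enters. It lets us transfer rationality from the Witt algebra to the stabilizer. For Theorem \ref{thm:B}, we move points of $\GL_n/G$ along orbits of tori until their Frobenius images vary in every possible direction.

Section \ref{sec:prelim} collects the facts we need on fields of invariants and on algebras of Cartan type. Section \ref{sec:witt} treats the Witt algebras. Section \ref{sec:SHK} treats the other three series and completes the proof of Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:unirational}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

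Representations and restricted Lie algebras over $k$ are finite-dimensional. For a field $K\supseteq k$ and a $k$-variety $Y$, we write $K(Y)$ for the function field of $Y_K$. Thus $K(\A^d)$ is a purely transcendental extension of $K$ of transcendence degree $d$. Isomorphisms of fields are over $k$. A finitely generated field $K/k$ is \emph{stably rational} if some $K(\A^d)$ is rational, and \emph{separably unirational} if it has a separable extension which is rational.

If $K$ is a field, $K^p$ is its subfield of $p$th powers. If $K/k$ is finitely generated of transcendence degree $d$, then $[K:K^p]=p^d$.

\subsection{Invariants of height one group schemes}

The functor $\Lie$ is an equivalence from finite group schemes killed by Frobenius to restricted Lie algebras \cite[Expos\'e VII$_A$, \S7]{SGA3}. We denote its inverse by $\Gamma$. The order of $\Gamma(\g)$ is $p^{\dim\g}$. Its representations are the modules over the restricted enveloping algebra $u(\g)$, and its regular representation is isomorphic to $u(\g)$.

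An action of $\Gamma(\g)$ on a variety with function field $K$ gives a homomorphism of restricted Lie algebras $\g\to\Der_kK$, and the field of invariants is the field $K^\g$ of elements killed by $\g$. We say that $\g$ acts \emph{freely} on a field $K$ if $K\otimes\g\to\Der_kK$ is injective. A representation $U$ is \emph{generically free} if $\g$ acts freely on $k(U)$, or equivalently if some vector of $U$ has zero stabilizer in $\g$.

\begin{lemma}[{\cite[Chapter IV, \S8]{Jac64}}]\label{lem:jacobson}
If $\g$ acts freely on $K$, then $[K:K^\g]=p^{\dim\g}$, and $K\otimes u(\g)$ maps isomorphically onto the ring of $K^\g$-linear endomorphisms of $K$.
\end{lemma}

We will use the no-name lemma in the following form.

\begin{lemma}\label{lem:noname}
Let $G$ be a restricted Lie algebra or a finite group acting on $K(t_1,\dots,t_d)$ and preserving both $K$ and $K+Kt_1+\dots+Kt_d$. Suppose that the action on $K$ is free in the first case and faithful in the second. Then $K(t_1,\dots,t_d)^G\cong K^G(\A^d)$.
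\end{lemma}

\begin{proof}
By Lemma \ref{lem:jacobson} or by Galois theory, $K+\sum_iKt_i$ is a module over the ring of $K^G$-linear endomorphisms of $K$. So it is spanned over $K$ by invariant elements, and it has an invariant basis $1,t_1',\dots,t_d'$. The field $K^G(t_1',\dots,t_d')$ consists of invariants, and comparing degrees shows that it is the whole field of invariants.
\end{proof}

In particular, if $U'\to U$ is a surjection of representations and $U$ is generically free, then $k(U')^\g$ is purely transcendental over $k(U)^\g$. Applying this to a direct sum shows that any two generically free representations have stably isomorphic fields of invariants. We need a quantitative version for the regular representation.

\begin{lemma}\label{lem:regular}
Let $U$ be a generically free representation of $G=\Gamma(\g)$ of dimension $\nu$. If $k(U)^\g(\A^\nu)$ is rational and $|G|\geq2\nu$, then the field of invariants of the regular representation $R$ is rational.
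\end{lemma}

\begin{proof}
Choose $u\in U$ with zero stabilizer and let $U_1=u(\g)u$, of dimension $\nu_1\leq\nu$. This is a generically free quotient of $R$. Hence
\[ k(R)^\g\cong k(U_1)^\g(\A^{|G|-\nu_1}),\qquad k(U_1)^\g(\A^\nu)\cong k(U_1\oplus U)^\g\cong k(U)^\g(\A^{\nu_1}). \]
As $|G|-\nu_1\geq\nu$, we obtain $k(R)^\g\cong k(U)^\g(\A^{|G|-\nu})$. This is rational because $|G|-\nu\geq\nu$.
\end{proof}

\subsection{Lie algebras of Cartan type}\label{subsec:cartan}

We follow \cite[\S\S2.1, 4.2]{Str04}, up to the numbering of the variables. Fix $m$ and $\n$, and put $N=\sum_jn_j$ and $W=W(m;\n)$. The algebra $\OO$ has dimension $p^N$. It is a truncated polynomial ring on the $N$ elements
\[ x_{j,s}:=x_j^{(p^s)},\qquad 1\leq j\leq m,\quad 0\leq s<n_j, \]
with relations $x_{j,s}^p=0$. Let $\m$ be its maximal ideal. Then $\m^2$ is spanned by the nonconstant monomials other than the $x_{j,s}$. The monomial $x^{(a)}$ has \emph{degree} $|a|=\sum_ja_j$, and we write $x^{(\tau)}$ for the monomial of largest degree.

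Hochschild's formula $(f\partial_j)^p=f^p\partial_j^p+(f\partial_j)^{p-1}(f)\partial_j$ shows that the restricted algebra generated by $W$ is
\begin{equation}\label{eq:w}
\w:=W_p=W\oplus\bigoplus_{j=1}^m\bigoplus_{s=1}^{n_j-1}k\,\partial_j^{p^s},\qquad \dim\w=m(p^N-1)+N.
\end{equation}
The algebra $\w$ acts on $\OO$ and on $W$, hence on $\Omega^i=\bigwedge^i_\OO\Hom_\OO(W,\OO)$. These are restricted representations, and the action commutes with $d$. Elements of $W$ act by Cartan's formula $D=d\iota_D+\iota_Dd$, and $\partial_j^{p^s}$ acts on the coefficients of a form in the basis given by the $dx_l$.

Throughout the paper,
\[ V=\OO^{\oplus N},\qquad \nu=\dim V=Np^N. \]
A derivation which kills all the $x_{j,s}$ is zero, so $V$ is a generically free representation of every restricted subalgebra of $\Der\OO$.

Now let $p>3$. For $i\leq2r$, let $i'$ be the index paired with $i$, so that $(2l-1)'=2l$ and $(2l)'=2l-1$. We will use the following standard descriptions.
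\begin{itemize}
\item[(S)] The algebra $S(m;\n)^{(1)}$ is spanned by the elements $D_{ij}(f)=\partial_j(f)\partial_i-\partial_i(f)\partial_j$ with $f\in\OO$. Equivalently, it consists of the $D\in W$ such that $\iota_D\omega_S\in d\Omega^{m-2}$.
\item[(H)] For $f\in\OO$, let $X_f=\sum_i\pm\partial_{i'}(f)\partial_i$ be the element of $W$ with $\iota_{X_f}\omega_H=df$. The ideal $H(m;\n)^{(2)}$ of $H(m;\n)$ is spanned by the $X_{x^{(a)}}$ with $a\neq\tau$.
\item[(K)] The map $D\mapsto\omega_K(D)$ is a bijection $K(m;\n)\to\OO$. Its inverse is
\[ f\mapsto X_f=f\partial_m+\tfrac12\sum_{i=1}^{2r}\pm E_{i'}(f)E_i,\qquad E_i=\partial_i-\omega_K(\partial_i)\partial_m=\partial_i\pm x_{i'}\partial_m. \]
The ideal $K(m;\n)^{(1)}$ is either all of $K(m;\n)$ or the span of the $X_{x^{(a)}}$ with $a\neq\tau$.
\end{itemize}
The signs depend only on $i$ and will play no role.

\section{Generalized Witt Algebras}\label{sec:witt}

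In this section $p$ and $\n$ are arbitrary. We compute $k(V)^\w$ up to indeterminates by diagonalizing the action of $\w$ on $\OO$ over a suitable field on which $\w$ also acts.

\subsection{The divided power logarithm}

Regard $\OO$ as a subalgebra of the full divided power algebra $\widetilde\OO$ on $x_1,\dots,x_m$, and write $\gamma_a$ for the divided powers on the augmentation ideal of $\widetilde\OO$. Extend the notation $x_{j,s}$ to $s=n_j$, and put
\[ P=\m\oplus kx_{1,n_1}\oplus\dots\oplus kx_{m,n_m}\subset\widetilde\OO. \]
The differential $d$ maps $P$ injectively into the closed forms in $\Omega^1$. In this subsection we extend scalars to an arbitrary field containing $k$ without changing notation. Let
\[ \sigma:\m/\m^2\to P/\m^2,\qquad \sum c_{j,s}x_{j,s}\mapsto\sum c_{j,s}^p\,x_{j,s+1}. \]

\begin{lemma}\label{lem:pd}
We have $\gamma_a(\m^2)\subseteq\m^2$ for all $a\geq1$. For $u\in\m$, the element $\gamma_p(u)$ lies in $P$ and is congruent to $\sigma(u)$ modulo $\m^2$.
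\end{lemma}

\begin{proof}
For $u,v\in\m$ we have $\gamma_a(uv)=u^a\gamma_a(v)$. This lies in $\m^2$ if $a<p$ and vanishes if $a\geq p$. The first claim now follows from the formula for the divided powers of a sum. The same formula shows that $\gamma_p$ is additive on $\m$ modulo $\m^2$. Finally,
\[ \gamma_p(x_{j,s})=\prod_{i=1}^p\binom{ip^s-1}{p^s-1}\cdot x_{j,s+1}=x_{j,s+1} \]
by Lucas's theorem.
\end{proof}

For $u\in\m$, define
\[ \log(1+u)=\sum_{a=1}^p(-1)^{a-1}(a-1)!\,\gamma_a(u)\in P. \]

\begin{lemma}\label{lem:log}
The map $\log:1+\m\to P$ is an injective homomorphism with $d\log y=dy/y$. It maps $1+\m^2$ onto $\m^2$, and
\[ \log(1+u)\equiv u-\sigma(u)\pmod{\m^2}. \]
\end{lemma}

\begin{proof}
Since $u^p=0$, we have $d\log(1+u)=\sum_{a=0}^{p-1}(-u)^a\,du=du/(1+u)$. As $d$ is injective on $P$, it follows that $\log$ is an injective homomorphism. The congruence follows from Lemma \ref{lem:pd} and $(-1)^{p-1}(p-1)!\equiv-1\pmod p$. It shows that $\log(1+\m^2)\subseteq\m^2$. Conversely, let $v\in\m^2$. The elements $\gamma_a(v)$ with $a\geq1$ lie in $\m^2$, so they vanish for large $a$ for reasons of degree. Then $y=\sum_{a\geq0}\gamma_a(v)$ lies in $1+\m^2$ and satisfies $dy=y\,dv$, so $\log y=v$.
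\end{proof}

\subsection{Structure equations}

Consider the affine space
\[ Y=\prod_{j=1}^m\bigl(dx_{j,n_j}+d\OO\bigr)\subset(\Omega^1)^{\oplus m},\qquad \delta:=\dim Y=m(p^N-1). \]
By \eqref{eq:w} and Cartan's formula, $\w$ maps $dP$ into $d\OO$. So $\Gamma(\w)$ acts on $Y$ by affine transformations. Put $K=k(Y)$. The generic point of $Y$ is a tuple $(d\varphi_1,\dots,d\varphi_m)$ with
\[ \varphi_j=x_{j,n_j}-\sum_{l=1}^m\sum_{s=0}^{n_l-1}c_{j,l,s}\,x_{l,s}-h_j\in P\otimes K,\qquad h_j\in\m^2\otimes K. \]
The $mN$ elements $c_{j,l,s}$, together with the coefficients $\eta$ of the $h_j$, are coordinates on $Y$.

Let $M$ be the quotient of $(P/\m^2)\otimes K$ by the span of the $\varphi_j$. The natural map $(\m/\m^2)\otimes K\to M$ is an isomorphism, and we identify the two spaces. Then $\sigma$ induces a $p$-linear operator $F$ on $M$. The vectors $F^sx_j=x_{j,s}$ with $s<n_j$ form a basis of $M$, and $F$ is given by the structure equations
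\begin{equation}\label{eq:structure}
F^{n_j}x_j=\sum_{l=1}^m\sum_{s=0}^{n_l-1}c_{j,l,s}\,F^sx_l,\qquad 1\leq j\leq m.
\end{equation}
The matrix $(c_{j,l,0})$ is invertible, so the image of $F$ spans $M$. For such an operator, the fixed vectors
\[ \Lambda=\{w\in M\otimes_KK^{\mathrm{sep}}:Fw=w\} \]
form an $\Fp$-vector space with $\Lambda\otimes_{\Fp}K^{\mathrm{sep}}=M\otimes_KK^{\mathrm{sep}}$ \cite[Proposition 4.1.1]{Kat73}. Let $K'$ be the Galois extension of $K$ generated by the coordinates of the elements of $\Lambda$. Put $\Pi=\GL(\Lambda)\cong\GL_N(\Fp)$.

\begin{lemma}\label{lem:galois}
The map $\Gal(K'/K)\to\Pi$ is an isomorphism. The field $K'$ is generated over $k$ by $\delta$ algebraically independent elements whose $\Fp$-span is stable under $\Pi$.
\end{lemma}

\begin{proof}
Choose a basis $w_1,\dots,w_N$ of $\Lambda$ and write $x_j=\sum_i\xi_{j,i}w_i$. Then $F^sx_j=\sum_i\xi_{j,i}^{p^s}w_i$. So the $N\times N$ matrix $(\xi_{l,i}^{p^s})$, with rows indexed by the pairs $(l,s)$ with $s<n_l$, is inverse to the matrix of coordinates of the $w_i$. In particular $K'=K(\xi)$. The equations \eqref{eq:structure} become
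\begin{equation}\label{eq:xi}
\xi_{j,i}^{p^{n_j}}=\sum_{l,s}c_{j,l,s}\,\xi_{l,i}^{p^s},\qquad 1\leq j\leq m,\quad1\leq i\leq N.
\end{equation}
This linear system determines the $c_{j,l,s}$ as rational functions of $\xi$. Hence $K'=k(\xi,\eta)$. There are $\delta$ of these generators, so they are algebraically independent.

The map $\Gal(K'/K)\to\Pi$ is injective by the definition of $K'$. Conversely, a matrix in $\GL_N(\Fp)$ defines an automorphism of $k(\xi,\eta)$ which acts linearly on each vector $(\xi_{j,1},\dots,\xi_{j,N})$ and fixes $\eta$. It replaces \eqref{eq:xi} by an equivalent system, so it fixes the $c_{j,l,s}$. We obtain $|\Pi|$ distinct elements of $\Gal(K'/K)$ in this way, which proves both claims.
\end{proof}

The action of $\w$ on $K$ extends uniquely to the separable extension $K'$, and the extension commutes with $\Pi$. We let $\w$ act on $\OO\otimes K'$ and $\Omega^1\otimes K'$ through both factors. The forms $d\varphi_j$ are invariant, since they are the components of the equivariant inclusion $Y\to(\Omega^1)^{\oplus m}$. The differential $d$ is always $K'$-linear, and $\Pi$ acts through the second factor.

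\begin{proposition}\label{prop:basis}
There is a $K'$-basis $(y_w)_{w\in\Lambda}$ of $\OO\otimes K'$ with the following properties.
\begin{enumerate}[(a)]
\item $y_{w+w'}=y_wy_{w'}$, and $\pi(y_w)=y_{\pi w}$ for $\pi\in\Pi$.
\item For each $D\in\w$ there is an additive map $\chi_D:\Lambda\to K'$ such that $Dy_w=\chi_D(w)y_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi\subset P\otimes K'$ be the $K'$-span of the $\varphi_j$. It meets $\m\otimes K'$ trivially. We claim that for $w\in\Lambda$ there is a unique $y_w\in1+\m\otimes K'$ with
\[ y_w\equiv1+w\pmod{\m^2\otimes K'},\qquad\log y_w\in\Phi. \]
Indeed, let $u\in\m\otimes K'$ lift $w$. By Lemma \ref{lem:log}, the equation $Fw=w$ says that $\log(1+u)$ lies in $\Phi\oplus(\m^2\otimes K')$. By the same lemma, there is exactly one element of $1+\m^2\otimes K'$ by which $1+u$ can be multiplied to remove the second component. This proves the claim, and uniqueness gives (a).

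Since $\Lambda$ spans $(\m/\m^2)\otimes K'$, the $y_w$ generate $\OO\otimes K'$ as an algebra. By (a) they span it. There are $p^N$ of them, so they form a basis.

For (b), write $dy_w/y_w=\sum_j\lambda_j\,d\varphi_j$ with $\lambda_j\in K'$. Applying $D$ gives
\[ d(Dy_w/y_w)=\sum_jD(\lambda_j)\,d\varphi_j. \]
The left side lies in $d\OO\otimes K'$, and the $d\varphi_j$ are linearly independent modulo this subspace. So both sides vanish, and $\chi_D(w):=Dy_w/y_w$ lies in $K'$. It is additive in $w$ by (a).
\end{proof}

\subsection{The field of invariants}

\begin{definition}\label{def:EN}
Let $z_{i,w}$ be indeterminates indexed by $1\leq i\leq N$ and $w\in\Fp^N$. Let $E_N'\subset k(z)$ be the subfield generated by the Laurent monomials $\prod z_{i,w}^{e_{i,w}}$ with $\sum e_{i,w}w=0$. The group $\GL_N(\Fp)$ acts on $E_N'$ by $\pi(z_{i,w})=z_{i,\pi w}$, and we let $E_N$ be the fixed field.
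\end{definition}

We have $[k(z):E_N']=p^N$. The action of $\GL_N(\Fp)$ on $E_N'$ is faithful, as $E_N'$ contains the $z_{i,w}^p$. Note that $E_N$ is the field of invariants of a generically free representation of $\mu_p^N\rtimes\GL_N(\Fp)$, and that it depends on $\n$ only through $N$.

\begin{theorem}\label{thm:comparison}
There is an isomorphism $k(V)^\w(\A^\delta)\cong E_N(\A^\delta)$.
\end{theorem}

\begin{proof}
We compute $K(V)^\w=k(V\times Y)^\w$ in two ways. Since $V$ is generically free and the action on $Y$ is affine, Lemma \ref{lem:noname} gives
\[ K(V)^\w\cong k(V)^\w(\A^\delta). \]

For the second computation, let $(f_1,\dots,f_N)$ be the generic point of $V$. The elements $f_i\in\OO\otimes K'(V)$ are invariant under both $\w$ and $\Pi$. Expand them in the basis of Proposition \ref{prop:basis}:
\[ f_i=\sum_{w\in\Lambda}z_{i,w}\,y_w. \]
The $z_{i,w}$ are linear coordinates on $V_{K'}$, so they are algebraically independent over $K'$ and $K'(V)=K'(z)$. The invariance of the $f_i$ gives
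\[ Dz_{i,w}=-\chi_D(w)z_{i,w},\qquad\pi(z_{i,w})=z_{i,\pi w}\qquad(D\in\w,\ \pi\in\Pi). \]
Identify $\Lambda$ with $\Fp^N$. As $\chi_D$ is additive, $\w$ kills $E_N'$. It also kills $K'^p$. The compositum of these two fields satisfies
\[ [K'(z):E_N'K'^p]=[k(z):E_N']\,[K':K'^p]=p^{N+\delta}=p^{\dim\w} \]
by \eqref{eq:w}. Since $\w$ acts freely on $K'(V)$, Lemma \ref{lem:jacobson} shows that
\[ K'(V)^\w=E_N'K'^p. \]

Now take invariants under $\Pi$. The left side becomes $K(V)^\w$. By Lemma \ref{lem:galois}, the right side is obtained from $E_N'$ by adjoining $\delta$ indeterminates whose span is stable under $\Pi$, namely the $p$th powers of the generators found there. So Lemma \ref{lem:noname} gives $K(V)^\w\cong E_N(\A^\delta)$.
\end{proof}

\begin{corollary}\label{cor:witt}
The fields $E_N(\A^\nu)$ and $k(V)^\w(\A^\nu)$ are rational.
\end{corollary}

\begin{proof}
We always have $\delta\leq\nu$. So by Theorem \ref{thm:comparison}, $k(V)^\w(\A^\nu)\cong E_N(\A^\nu)$ for every tuple $\n$ with sum $N$, and it is enough to treat one such tuple. Take $m=N$ and $\n=(1,\dots,1)$. Then $\dim\w=Np^N=\dim V$, so Lemma \ref{lem:jacobson} gives $k(V)^\w=k(V)^p$. This field is rational.
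\end{proof}

\section{Special, Hamiltonian and Contact Algebras}\label{sec:SHK}

In this section we deduce the remaining cases of Theorem \ref{thm:A} from Corollary \ref{cor:witt}. Until the final proof we assume that $p>3$, that $n_1\geq\dots\geq n_m$, and that $L$ is one of $S(m;\n)^{(1)}$, $H(m;\n)^{(2)}$, $K(m;\n)^{(1)}$. We put $\g=L_p\subseteq\w$.

\subsection{A solvable group of substitutions}

We need a subgroup of Wilson's group of admissible automorphisms of $\OO$ \cite{Wil71}. Let $B\subset\GL_m$ be the Borel subgroup of linear substitutions $x_j\mapsto\sum_{l\leq j}b_{j,l}x_l$.

\begin{lemma}\label{lem:group}
For $b\in B$ and $h_1,\dots,h_m\in\m^2$, the divided power endomorphism $g$ of $\widetilde\OO$ with
\[ g(x_j)=\sum_{l\leq j}b_{j,l}x_l+h_j \]
restricts to an automorphism of $\OO$. These automorphisms form a smooth connected solvable algebraic group $\cA$ which normalizes $W$ and $\w$, and
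\[ \Lie\cA=\bigoplus_{l\leq j}kx_l\partial_j\oplus\m^2W\subseteq W. \]
\end{lemma}

\begin{proof}
We have $n_l\geq n_j$ for $l\leq j$. Together with Lemma \ref{lem:pd}, this shows that $\gamma_a(g(x_j))\in\OO$ for $a<p^{n_j}$. So $g$ preserves $\OO$. On the associated graded of the filtration by degree it acts as $b$, so it is bijective on $\OO$.

The set $\cA$ is closed in $\Aut(\OO)$, where it is defined by the conditions $g(x_j)\in\sum_{l\leq j}kx_l+\m^2$ and $g(x_j^{(a)})=\gamma_a(g(x_j))$. It is stable under composition, so it is a subgroup. As a variety it is $B\times(\m^2)^{\oplus m}$, and the kernel of $\cA\to B$ is unipotent. Hence $\cA$ is smooth, connected and solvable. The chain rule $d\gamma_a(u)=\gamma_{a-1}(u)\,du$ gives the description of $\Lie\cA$. It also gives $g^{-1}\partial_ig=\sum_jg^{-1}(\partial_ig(x_j))\,\partial_j$, so $\cA$ normalizes $W$, and hence $\w$.
\end{proof}

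\subsection{Open orbits}

Define a variety $\cS$ and a point $\lambda\in\cS$ according to the type of $L$:
\begin{align*}
&(S) & \cS&=\Omega^{m-1}/d\Omega^{m-2}, & \lambda&=[x_1\,dx_2\wedge\dots\wedge dx_m],\\
&(H) & \cS&=\Omega^1/d\OO, & \lambda&=\textstyle[\sum_ix_{2i-1}\,dx_{2i}],\\
&(K) & \cS&=(\Omega^1\smallsetminus\m\Omega^1)/\OO^\times, & \lambda&=[\omega_K].
\end{align*}
In the first two cases $\cS$ is a vector space. In the third it is the Weil restriction of $\mathbb P^{m-1}$ from $\OO$ to $k$, and $T_\lambda\cS=\Omega^1/\OO\omega_K$. In all cases $\cS$ is smooth and rational, of dimension $e\leq mp^N\leq\nu$. Both $\cA$ and $\Gamma(\w)$ act on $\cS$ by transport of structure, and the two actions agree on $\Lie\cA$.

Let $\h\subseteq\w$ be the stabilizer of $\lambda$, and put $\h_0=\h\cap W$. By Cartan's formula and \S\ref{subsec:cartan}, we have $\h_0=L$ in type $S$, and $\h_0=\{X_f:f\in\OO\}$ in types $H$ and $K$. The elements $\partial_j^{p^s}$ with $s\geq1$ kill the forms defining $\lambda$, so
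\begin{equation}\label{eq:h}
\h=\h_0\oplus\bigoplus_{j}\bigoplus_{s=1}^{n_j-1}k\,\partial_j^{p^s}.
\end{equation}

\begin{lemma}\label{lem:open}
The map $\Lie\cA\to T_\lambda\cS$, $D\mapsto D\lambda$, is surjective.
\end{lemma}

\begin{proof}
First, $W\to T_\lambda\cS$ is surjective. In types $S$ and $H$, the vector $D\lambda$ is the class of $\iota_D\omega_S$ or $\iota_D\omega_H$, and these contractions are isomorphisms from $W$ to $\Omega^{m-1}$ and to $\Omega^1$. In type $K$, the map restricts on $\ker\omega_K$ to $D\mapsto\iota_Dd\omega_K$, which is an isomorphism onto $\Omega^1/\OO\omega_K$.

It remains to show that $Q:=\Lie\cA+\h_0$ equals $W$. Modulo $\Lie\cA$, the space $W$ is spanned by
\[ \partial_i,\qquad x_j\partial_i\quad(j>i),\qquad x_{j,s}\partial_i\quad(s\geq1). \]

In type $S$ we have $\partial_i\in\h_0$. If $j\neq i$ and $0\leq s<n_j$, then $x_{j,s}\partial_i=D_{ij}(x_j^{(p^s+1)})\in\h_0$. If $s\geq1$ and $l\neq i$, then
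\[ D_{il}(x_{i,s}x_l)=x_{i,s}\partial_i-x_i^{(p^s-1)}x_l\partial_l\equiv x_{i,s}\partial_i\pmod{\m^2W}. \]
So $Q=W$.

Now consider types $H$ and $K$, and let $i\leq2r$. We have $X_{x_{i'}}=\epsilon_i\partial_i$ in type $H$, and $X_{x_{i'}}\in\epsilon_i\partial_i+kx_{i'}\partial_m$ in type $K$, with $\epsilon_i\in k^\times$. Since $x_{i'}\partial_m\in\Lie\cA$, this gives $\partial_i\in Q$. For $u\in\m$, the formulas of \S\ref{subsec:cartan} give
\begin{equation}\label{eq:leibniz}
X_{ux_{i'}}\equiv\epsilon_iu\,\partial_i+x_{i'}X_u\pmod{\m^2W}.
\end{equation}
If $u=x_{j,s}$ with $s\geq1$, or if $u=x_m$ in type $K$, then $X_u\in\m W$, so $u\partial_i\in Q$. If $u=x_j$ with $i<j\leq2r$, then the right side of \eqref{eq:leibniz} is congruent to $\epsilon_ix_j\partial_i+\epsilon_{j'}x_{i'}\partial_{j'}$. When $j=i'$, this is $2\epsilon_ix_j\partial_i$. Otherwise $i'<j'$, and the second term lies in $\Lie\cA$. In both cases $x_j\partial_i\in Q$.

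This settles type $H$. In type $K$, only $\partial_m$ and the $x_{j,s}\partial_m$ with $s\geq1$ are left. We have $\partial_m=X_1$, and $X_{x_{j,s}}\equiv x_{j,s}\partial_m$ modulo $\m^2W$ because $x_j^{(p^s-1)}\in\m^2$.
\end{proof}

\begin{proposition}\label{prop:section}
There is a rational map $\beta:\cS\dashrightarrow\cA$ such that $\beta(\mu)\lambda=\mu$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:open}, the orbit map $\cA\to\cS$ is smooth. So its image is open, and it is a torsor over this image under the smooth solvable group $\cA_\lambda$. Torsors under smooth connected solvable affine $k$-groups have rational sections \cite[Theorem 10]{Ros56}. It is therefore enough to show that $\cA_\lambda$ is connected.

Give each $x_j$ weight $1$, except that $x_m$ has weight $2$ in type $K$. Let $\rho:\Gm\to\cA$ be the corresponding cocharacter. It multiplies $\lambda$ by scalars in types $S$ and $H$, and fixes $\lambda$ in type $K$. So it normalizes $\cA_\lambda$.

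Let $g\in\cA_\lambda$. Then no monomial in $g(x_j)$ has smaller weight than $x_j$. This needs checking only for $x_m$ in type $K$, where it follows by reducing the relation $g\omega_K\in\OO^\times\omega_K$ modulo $\m$. Hence $g_0=\lim_{t\to0}\rho(t)g\rho(t)^{-1}$ exists in $\cA_\lambda$. It lies in the same connected component as $g$, and it preserves weights. We are reduced to showing that the group of weight-preserving elements of $\cA_\lambda$ is connected.

In type $S$ this group is $B\cap\SL_m$. In type $H$ it consists of the elements of $B$ fixing $\omega_H$. Such an element preserves the subspaces $\langle x_1,\dots,x_{2i}\rangle$ and their orthogonal complements, hence each plane $\langle x_{2i-1},x_{2i}\rangle$. So the group is a product of $r$ Borel subgroups of $\SL_2$.

In type $K$, an element $g_0$ of the group acts on $x_1,\dots,x_{2r}$ by a triangular linear substitution, and $g_0(x_m)=cx_m+q$ for a quadratic form $q$ in $x_1,\dots,x_{2r}$. Comparing weights gives $g_0\omega_K=c\,\omega_K$. After multiplying by an element of $\rho(\Gm)$, we may assume that $c=1$. Then the linear substitution fixes $d\omega_K$, so it is symplectic and also fixes $\omega_K-dx_m$. Therefore $dq=0$, and $q=0$. So the group is generated by $\rho(\Gm)$ and the group found in type $H$. It is connected in all three cases.
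\end{proof}

\subsection{Comparison of the fields of invariants}

\begin{proposition}\label{prop:transfer}
There is an isomorphism $k(V)^\h(\A^e)\cong k(V)^\w(\A^e)$.
\end{proposition}

\begin{proof}
We show that both fields are isomorphic to $k(V\times\cS)^\w$.

In types $S$ and $H$, the variety $\cS$ is a representation of $\w$, so $k(V\times\cS)^\w\cong k(V)^\w(\A^e)$ by Lemma \ref{lem:noname}. In type $K$, let $(f_1,\dots,f_N)$ be the generic point of $V$. The monomials $f^a$ with $0\leq a_i<p$ are a basis of $\OO\otimes k(V)$, and $df_1,\dots,df_m$ are a basis of $\Omega^1\otimes k(V)$ over this ring. So the generic point of $\cS$ has a unique representative of the form
\[ df_m+\sum_{i<m}\sum_at_{i,a}f^a\,df_i,\qquad t_{i,a}\in k(V\times\cS). \]
The $e$ functions $t_{i,a}$ generate $k(V\times\cS)$ over $k(V)$, and they are invariant by uniqueness. Lemma \ref{lem:noname} gives the same conclusion.

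Next, let $\beta$ be as in Proposition \ref{prop:section}, and consider the birational automorphism
\[ \Psi:V\times\cS\dashrightarrow V\times\cS,\qquad(f,\mu)\mapsto(\beta(\mu)^{-1}f,\mu). \]
Let $(f,\mu)$ be a closed point at which $g=\beta(\mu)$ is defined, and let $D\in\w$. The differential of $\Psi$ sends the tangent vector $(Df,D\mu)$ to $(D'g^{-1}f,D\mu)$, where
\[ D'=g^{-1}Dg-g^{-1}d\beta(D\mu). \]
The first term lies in $\w$ and the second in $\Lie\cA\subseteq\w$. Differentiating $\beta(\mu)\lambda=\mu$ gives $d\beta(D\mu)\lambda=D\mu=Dg\lambda$, so $D'\lambda=0$. Thus $D'\in\h$.

It follows that $\Psi^*$ maps the compositum $k(V)^\h\,k(\cS)^p$ into $k(V\times\cS)^\w$. By Lemma \ref{lem:jacobson}, these subfields of $k(V\times\cS)$ have index $p^{\dim\h+e}$ and $p^{\dim\w}$. The two numbers are equal by Lemma \ref{lem:open}, so $\Psi^*$ identifies the two subfields. Finally, $k(V)^\h\,k(\cS)^p\cong k(V)^\h(\A^e)$ because $\cS$ is rational.
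\end{proof}

It remains to pass from the stabilizer $\h$ to $\g$.

\begin{lemma}\label{lem:derived}
There is an isomorphism $k(V)^\g\cong k(V)^\h$.
\end{lemma}

\begin{proof}
The algebra $\g$ contains $\partial_j^{p^s}$ for all $j$ and all $s\geq1$. In types $S$ and $H$, this is because $\partial_j\in L$. In type $K$, we have $\partial_m\in L$, and for $i<m$ the $p$th power of $X_{x_{i'}}\in\epsilon_i\partial_i+kx_{i'}\partial_m$ is $\epsilon_i^p\partial_i^p$. By \eqref{eq:h} and \S\ref{subsec:cartan}, either $\h=\g$, or we are in type $H$ or $K$ and
\[ \h=\g\oplus kZ,\qquad Z=X_{x^{(\tau)}}. \]
Assume the latter. We have $[Z,L]\subseteq L$, and hence $[Z,\g]\subseteq L\subseteq\g$.

The coefficients of $Z$ involve only monomials of degree at least $|\tau|-1$, and $|\tau|\geq8$. So $Z^2=0$, and $Z(u)Z(v)=0$ for all $u,v\in\OO$. Therefore $t\mapsto1+tZ$ is a homomorphism $\Ga\to\Aut(\OO)$. It normalizes $\g$, because
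\[ (1+tZ)D(1-tZ)=D+t[Z,D]+\tfrac12t^2[Z,[Z,D]]. \]
The resulting homomorphism from $\Gamma(\g)\rtimes\Ga$ to the automorphism group scheme of $\OO$ is injective on $k$-points and on Lie algebras, so it is a monomorphism. Hence this group acts freely on the open set $V^\circ\subset V$ of tuples which generate $\OO$, and $\Ga$ acts freely on $V^\circ/\Gamma(\g)$. By \cite[Theorems 2 and 10]{Ros56}, this variety is equivariantly birational to $X_0\times\Ga$ for some variety $X_0$ with trivial action. Thus $k(V)^\g=k(X_0)(t)$ with $Z$ acting as $\pm\partial/\partial t$, and $k(V)^\h=k(X_0)(t^p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $L$ be any of the algebras in the theorem and put $\g=L_p$. The field $k(V)^\g(\A^\nu)$ is rational. For $L=W$ this is Corollary \ref{cor:witt}. In the other cases it follows from that corollary, Proposition \ref{prop:transfer} and Lemma \ref{lem:derived}, since $e\leq\nu$.

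We also have $\dim\g\geq2N$. For $L=W$ this follows from \eqref{eq:w}. In the other cases $p\geq5$ and $\dim L\geq p^N-2$. So
\[ |G|\geq p^{2N}\geq2Np^N=2\nu, \]
and Lemma \ref{lem:regular} shows that the field of invariants of the regular representation is rational. The statement on other generically free representations follows from Lemma \ref{lem:noname}.
\end{proof}

\section{Separable Unirationality}\label{sec:unirational}

We now prove Theorem \ref{thm:B}. This section is independent of Sections \ref{sec:witt} and \ref{sec:SHK}. Let $G=\Gamma(\g)$, choose an embedding $G\subset\GL_n$, and fix a power $q\geq n$ of $p$. The variety $X=\GL_n/G$ is open in the quotient of the generically free representation of $G$ on $n\times n$ matrices. By Lemma \ref{lem:noname}, it is enough to show that $k(X)$ is separably unirational.

\subsection{Tangent spaces and semisimple elements}

\begin{lemma}\label{lem:tangent}
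Let $C$ be a smooth algebraic group over a field of characteristic $p$, and let $T\subset C$ be a subgroup scheme killed by Frobenius. At the base point, the differential of the map $C/T\to C^{(p)}$ induced by Frobenius has image $(\Lie T)^{(p)}$, and its kernel is the image of $\Lie C$.
\end{lemma}

\begin{proof}
Put $c=\dim C$ and $t=\dim\Lie T$. Let $\mathfrak n$ be the maximal ideal of the local ring of $C$ at the identity, and let $I\subseteq\mathfrak n$ be the ideal of $T$. Choose regular parameters $u_1,\dots,u_c$ with $u_{t+1},\dots,u_c\in I$. As $T$ is killed by Frobenius and has order $p^t$, we have
\[ I=(u_1^p,\dots,u_t^p,u_{t+1},\dots,u_c). \]
The map $C\to C/T$ is flat with fiber $T$, so the cotangent space of $C/T$ at the base point is $I/\mathfrak nI$. The cotangent space of $C^{(p)}$ maps to it by sending its $i$th basis vector to $u_i^p$. These elements are independent for $i\leq t$ and zero for $i>t$. This gives the image of the differential. Its kernel has dimension $c-t$ and contains the image of $\Lie C$, which also has dimension $c-t$.
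\end{proof}

\begin{lemma}\label{lem:span}
If $G$ has no quotient isomorphic to $\alpha_p$, then $\g$ is spanned by the elements $D^q$ with $D\in\g$.
\end{lemma}

\begin{proof}
Let $\mathfrak s$ be their span. For $D,E\in\g$, the coefficient of $t$ in $(D+tE)^q$ is $(\ad D)^{q-1}E$, so this element lies in $\mathfrak s$. Replacing $E$ by $[D,E]$ shows that $[D^q,E]\in\mathfrak s$. Hence $\mathfrak s$ is an ideal. It is spanned by a set which is stable under $p$th powers, so it is a restricted ideal. Every element of $\g/\mathfrak s$ is $p$-nilpotent, so $\Gamma(\g/\mathfrak s)$ is unipotent. A nontrivial infinitesimal unipotent group scheme has a quotient $\alpha_p$, so $\mathfrak s=\g$.
\end{proof}

\subsection{Moving along tori}

Frobenius on $\GL_n$ raises the entries of a matrix to the $p$th power; we write it as $h\mapsto h^{(p)}$. It induces a morphism $\phi:X\to\GL_n$ with $\phi(hx)=h^{(p)}\phi(x)$.

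Let $K/k$ be finitely generated and $x\in X(K)$. The stabilizer $G_x\subset\GL_{n,K}$ is conjugate to $G$ over $\overline K$, and $X_K=\GL_{n,K}/G_x$. Put $\g_x=\Lie G_x$, and let $\g_x^{(p)}$ be the $K$-span of the matrices $D^{(p)}$ with $D\in\g_x$. Consider the $K$-vector space
\[ I_x=\{\partial(\phi(x))\,\phi(x)^{-1}:\partial\in\Der_kK\}. \]
It is the image of the differential of $\phi\circ x$, translated to the identity. So $I_x\subseteq\g_x^{(p)}$ by Lemma \ref{lem:tangent}.

\begin{proposition}\label{prop:move}
Suppose that $G$ has no quotient isomorphic to $\alpha_p$. If $K$ is rational and $I_x\neq\g_x^{(p)}$, then there are a rational field $K_1$ and a point $x_1\in X(K_1)$ with $\dim I_{x_1}>\dim I_x$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:span}, $\g_x\otimes\overline K$ is spanned by $q$th powers. Since $K$ is infinite, the same holds for $\g_x$. So there is a $q$th power $A\in\g_x$ with $A^{(p)}\notin I_x$. As $q\geq n$, the matrix $A$ is diagonalizable over $\overline K$, and $K[A]$ is an \'etale $K$-algebra. Its group of units is a torus $C\subset\GL_{n,K}$. The group scheme $T=C\cap G_x$ is killed by Frobenius, and $A\in\Lie T$.

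The character lattice of the torus $C/T$ embeds in a permutation lattice with torsion-free cokernel. So there is a smooth surjective homomorphism $C'\to C/T$ from a quasi-trivial torus $C'$. Such a torus is an open subscheme of an affine space over $K$, and we choose coordinates $t_1,\dots,t_l$ on it which vanish at the identity. Let $\psi:C'\to C/T\to X$ be the composite with the orbit map of $x$. Put $K_1=K(t_1,\dots,t_l)$, and let $x_1\in X(K_1)$ be the restriction of $\psi$ to the generic point.

Write $K=k(s_1,\dots,s_d)$. The space $I_{x_1}$ is spanned by the matrices $\partial(\phi\psi)\,(\phi\psi)^{-1}$, where $\partial$ runs over the $\partial/\partial s_i$ and the $\partial/\partial t_i$. These matrices are regular on $C'$. At the identity, those of the first kind span $I_x$. Those of the second kind span $(\Lie T)^{(p)}$, by Lemma \ref{lem:tangent} and the smoothness of $C'\to C/T$. Since $A^{(p)}\notin I_x$, the rank of the whole family at the identity is greater than $\dim I_x$. So is its rank at the generic point.
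\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Start from the base point in $X(k)$ and apply Proposition \ref{prop:move} repeatedly. We obtain a rational field $K$ and a point $x\in X(K)$ with $I_x=\g_x^{(p)}$. View $x$ as a rational map $\A^d\dashrightarrow X$, and consider
\[ \GL_n\times\A^d\dashrightarrow X,\qquad(h,s)\mapsto h\,x(s). \]
At $h=1$ and the generic point of $\A^d$, the image of its differential contains the kernel of $d\phi$, by Lemma \ref{lem:tangent}. It also maps onto the image of $d\phi$, because $I_x=\g_x^{(p)}$. So the differential is surjective, and the map is dominant and separable. Thus $k(X)$ is separably unirational.

Finally, a finite connected simple group scheme has height one, and it has no quotient $\alpha_p$ unless it is $\alpha_p$. For $\alpha_p$, the derivation $u\,\partial/\partial v$ defines a generically free representation whose field of invariants $k(u,v^p)$ is rational.
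\end{proof}

\begin{thebibliography}{Kun10}

\bibitem[BW88]{BW88}
R. E. Block and R. L. Wilson, \emph{Classification of the restricted simple Lie algebras}, J. Algebra \textbf{114} (1988), 115--259.

\bibitem[EV26]{EV26}
B. Erol and D. Valloni, \emph{Unramified differential forms and the Noether problem in positive characteristic}, 2026, arXiv:2612.37591.

\bibitem[Jac64]{Jac64}
N. Jacobson, \emph{Lectures in abstract algebra. III: Theory of fields and Galois theory}, Van Nostrand, 1964.

\bibitem[Kat73]{Kat73}
N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem[KM24]{KM24}
C. Kothari and J. Mundinger, \emph{Dieudonn\'e theory for $n$-smooth group schemes}, arXiv preprint, 2024.

\bibitem[Kun10]{Kun10}
B. Kunyavski\u{\i}, \emph{The Bogomolov multiplier of finite simple groups}, Cohomological and geometric approaches to rationality problems, Progr. Math. 282, Birkh\"auser, 2010, 209--217.

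\bibitem[Ota]{Ota}
S. Otabe, \emph{On retract rationality for finite connected group schemes}, arXiv preprint.

\bibitem[Pre91]{Pre91}
A. A. Premet, \emph{The theorem on restriction of invariants, and nilpotent elements in $W_n$}, Mat. Sb. \textbf{182} (1991), 746--773.

\bibitem[PS06]{PS06}
A. Premet and H. Strade, \emph{Classification of finite dimensional simple Lie algebras in prime characteristics}, Representations of algebraic groups, quantum groups, and Lie algebras, Contemp. Math. 413, Amer. Math. Soc., 2006, 185--214.

\bibitem[Ree56]{Ree56}
R. Ree, \emph{On generalized Witt algebras}, Trans. Amer. Math. Soc. \textbf{83} (1956), 510--546.

\bibitem[Ros56]{Ros56}
M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[Sal84]{Sal84}
D. J. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

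\bibitem[SGA3]{SGA3}
M. Demazure and A. Grothendieck (eds.), \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem[Str04]{Str04}
H. Strade, \emph{Simple Lie algebras over fields of positive characteristic. I: Structure theory}, de Gruyter Exp. Math. 38, de Gruyter, 2004.

\bibitem[Viv10]{Viv10}
F. Viviani, \emph{Simple finite group schemes and their infinitesimal deformations}, Rend. Semin. Mat. Univ. Politec. Torino \textbf{68} (2010), 171--182.

\bibitem[Wil71]{Wil71}
R. L. Wilson, \emph{Classification of generalized Witt algebras over algebraically closed fields}, Trans. Amer. Math. Soc. \textbf{153} (1971), 191--210.

\bibitem[Zin84]{Zin84}
T. Zink, \emph{Cartiertheorie kommutativer formaler Gruppen}, Teubner-Texte Math. 68, Teubner, 1984.

\end{thebibliography}

\end{document}
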